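\documentclass[a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\caW}{\mathcal{W}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\jp}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title[An elementary approach to semilinear hyperbolic SPDEs]{An elementary approach to Semilinear Hyperbolic Stochastic Partial Differential Equations with polynomially bounded coefficients}
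\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of existence and uniqueness of function-valued solutions to the semilinear hyperbolic SPDEs studied by Ascanelli, Coriasco and S\"u\ss. Fourier integral operators and diagonalization are replaced by one energy estimate and a counting argument. Their theorem is false in its stated generality and needs two corrections. The condition on the spectral measure must depend on the smoothness index of the solution space, and locally Lipschitz nonlinearities require a stopping time. We prove the corrected theorem and show that both corrections are necessary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
This paper concerns the Cauchy problem
\begin{equation}\label{cp}
\begin{cases}
Lu(t,x)=\gamma(t,x,u(t,x))+\sigma(t,x,u(t,x))\dot\Xi(t,x), & (t,x)\in(0,T]\times\R^d,\\
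D_t^ju(0,x)=u_j(x), & 0\le j\le m-1,
\end{cases}
\end{equation}
for a hyperbolic operator $L$ of order $m$, whose coefficients may grow polynomially in $x$. The Gaussian noise $\Xi$ is white in time and homogeneous in space, with spectral measure $\mu$. A \emph{mild solution} is a process satisfying
\begin{equation}\label{mild}
u(t)=v_0(t)+\int_0^tE(t,s)\gamma(s,u(s))\,ds+\int_0^tE(t,s)\sigma(s,u(s))\,d\Xi(s),
\end{equation}
where:
\begin{itemize}
\item[-] $v_0$ solves $Lv_0=0$ with the given Cauchy data;
\item[-] $E(t,s)$ is the solution operator: $\int_0^tE(t,s)g(s)\,ds$ solves $Lu=g$ with zero data;
\item[-] the integrals are a Bochner and an It\^o integral in a weighted Sobolev space.
\end{itemize}

For wave equations, such function-valued solutions were constructed by Peszat and Zabczyk \cite{PZ} and by Peszat \cite{Pe}. Ascanelli, Coriasco and S\"u\ss\ \cite{ACS} considered arbitrary order, unbounded coefficients and multiple characteristics, and later also parabolic and Schr\"odinger equations \cite{ACSp,ACSs}. The argument in \cite{ACS}, the only one we know for \eqref{cp}, builds on the deterministic theory of Coriasco and Rodino \cite{CR}. It factorizes $L$ once for each cyclic ordering of the roots, decouples the resulting system by a perfect diagonalizer, solves eikonal and transport equations, and recovers $u$ by an interpolation lemma for symbols. This represents $E(t,s)$, for small times, as a sum of Fourier integral operators. To solve \eqref{mild}, however, only the mapping properties of $E(t,s)$ are needed, and we obtain these directly.

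\subsection{The equations we treat}\label{subs:eq}
Let $\Psi^r$ be the class of operators $\Op(a(t))$ with $a\in C^\infty([0,T],S^{r,r})$, and let $\Psi^{-\infty}=\bigcap_r\Psi^r$. The $SG$ symbol classes $S^{r,\rho}$ are recalled in Section \ref{sec:sg}. As in \cite{ACS},
\[
L=D_t^m-\sum_{j=1}^m\Op(a_j(t))D_t^{m-j},\qquad \Op(a_j)\in\Psi^j,
\]
is \emph{hyperbolic with constant multiplicities}. That is, for principal symbols $\tilde a_j$ with $\Op(a_j-\tilde a_j)\in\Psi^{j-1}$,
\[
\tau^m-\sum_{j=1}^m\tilde a_j\tau^{m-j}=\prod_{j=1}^n(\tau-\theta_j)^{l_j},
\]
where the roots $\theta_j\in C^\infty([0,T],S^{1,1})$ are real and, for some $c>0$,
\begin{equation}\label{sep}
|\theta_j(t,x,\xi)-\theta_p(t,x,\xi)|\ge c\jp{x}\jp{\xi},\qquad j\ne p.
\end{equation}
We set
\[
P_j=D_t-\Op(\theta_j(t)),\qquad l=\max_jl_j,\qquad k=m-l,
\]
and always assume one of the following:
\begin{itemize}
\item[\textbf{(H1)}] $L$ is \emph{strictly hyperbolic}, that is, $l=1$;
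\item[\textbf{(H2)}] $L$ is \emph{of Levi type}, that is, for some $H_{jq}\in\Psi^0$ and $R_q\in\Psi^{-\infty}$,
\begin{equation}\label{levi}
L=L_n\cdots L_1+\sum_{q<m}R_qD_t^q,\qquad L_j=P_j^{l_j}+\sum_{q<l_j}H_{jq}P_j^q.
\end{equation}
\end{itemize}
Condition (H2) is the Levi hypothesis of \cite{ACS}, for a single ordering of the roots.

\subsection{The results we prove}
The main theorem of \cite{ACS} is Theorem 4.14 there (all references are to the arXiv text). It allows any $z,\zeta\in\R$. It assumes that $\gamma$ and $\sigma$ satisfy Lipschitz bounds from $H^{z+k,\zeta}$ to $H^{z,\zeta}$ on an open set $U\subset H^{z+m-1,\zeta+m-1}$, and that
\begin{equation}\label{mu0}
\sup_{\xi\in\R^d}\int_{\R^d}\jp{\xi+\eta}^{-2k}\,\mu(d\eta)<\infty.
\end{equation}
For data $u_j\in H^{z+m-1-j,\zeta+m-1-j}$ with $u_0\in U$, it asserts that there is a unique solution in $L^2([0,T_0]\times\Omega,H^{z+k,\zeta})$, for some $T_0>0$.

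\emph{In this generality the statement is false}, so we cannot prove it word for word. The right condition on the noise is
\begin{equation}\label{mu}
\nu:=\sup_{\xi\in\R^d}\ \jp{\xi}^{-2\zeta}\int_{\R^d}\jp{\xi+\eta}^{2(\zeta-k)}\,\mu(d\eta)<\infty,
\end{equation}
which is \eqref{mu0} when $\zeta=0$. For every $L$ as above and all $z,\zeta\in\R$ we prove the following.
\begin{enumerate}
\item If \eqref{mu} holds and the Lipschitz bounds are global, the conclusion of \cite{ACS} holds. Moreover, $T_0=T$, the paths are continuous, and the data may have $k$ derivatives fewer (Theorem \ref{thm:main}(i)).
\item If \eqref{mu} fails, that conclusion fails, already for some $\sigma$ independent of $u$ (Proposition \ref{prop:nec}). Condition \eqref{mu0} does not imply \eqref{mu} (Example \ref{ex:white}).
\item If \eqref{mu} holds and the Lipschitz bounds are only local, there is a unique solution up to an exit time. This time is positive when the bounds hold near $u_0$ in $H^{z+k,\zeta}$ (Theorem \ref{thm:main}(ii)). It cannot be replaced by a deterministic $T_0>0$, and under bounds on $U$ alone there may be no solution for any positive time (Example \ref{ex:blow}).
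\end{enumerate}
Thus the globally Lipschitz form of the theorem is proved for every choice of $L,z,\zeta,\mu$ for which it is true.

\subsection{Tools we use}
We take for granted only the basic $SG$ calculus and the It\^o integral in Hilbert spaces. No lemma from \cite{ACS} or \cite{CR} is used. As unknowns we take all the functions $wu$, where $w$ is a product, in any order, of fewer than $m$ of the $m$ first order factors of $L$. They satisfy a system with real diagonal principal part, to which the energy method applies. A product of fewer than $m-l$ factors omits two different ones, and their difference is elliptic. This observation gives the whole gain of $m-l$ orders.

The ingredients have precedents. Products of the factors, the modules they generate and the ellipticity of their differences are classical devices for multiple characteristics; see Zeman \cite{Ze,Ze2}, Morimoto \cite{Mo} and Uryu \cite{Ur}. Well-posedness of the deterministic problem is due to Coriasco and Rodino \cite{CR}. Lemma \ref{lem:sys} is in Cordes \cite[Ch.~6]{Co}, and we prove it by a regularization in the manner of Friedrichs. The computation in Lemma \ref{lem:HS} follows \cite{PZ,Pe}; see \cite{AGV} for recent sharp bounds on products of functions with Gaussian noise. Taking the propagator out of the stochastic integral is the moving frame method, see \cite{FTT}, and the exponentially weighted norm is Bielecki's. Our contribution is the short route through these ideas, together with the corrections and their necessity.

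\subsection{Organization of the paper}
Section \ref{sec:stoch} fixes the stochastic setting, and Section \ref{sec:sg} treats first order systems. The main theorem is proved in Subsections \ref{subs:red}--\ref{subs:main}. The last two subsections are not needed for its proof: they extend it to involutive roots and justify the two corrections.

\subsection{Notation}
We write $\jp{x}=(1+|x|^2)^{1/2}$, $D=-\ii\partial$ and $\widehat f(\xi)=\int e^{-\ii x\cdot\xi}f(x)\,dx$. The Sobolev--Kato space $H^{z,\zeta}$ has the norm $\|f\|_{z,\zeta}=\|\jp{D}^\zeta(\jp{\cdot}^zf)\|_{L^2}$, which is equivalent to the one in \cite{ACS}. We fix $z,\zeta\in\R$ and put
\[
X^r=H^{z+r,\zeta-k+r},\qquad \|\cdot\|_r=\|\cdot\|_{X^r},\qquad Y=X^k=H^{z+m-l,\zeta}.
\]
Then $H^{z,\zeta}\subset X^0$, the Schwartz space $\caS$ is dense in each $X^r$, and $\bigcup_rX^r=\caS'$. The same symbols denote the corresponding spaces of vectors.

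\section{Stochastic integration.}\label{sec:stoch}
The noise is a centered Gaussian family $\Xi(\phi)$, indexed by real $\phi\in C_0^\infty(\R_+\times\R^d)$, with
\[
\E[\Xi(\phi_1)\Xi(\phi_2)]=\int_0^\infty\!\!\int_{\R^d}\widehat{\phi_1}(t,\eta)\,\overline{\widehat{\phi_2}(t,\eta)}\,\mu(d\eta)\,dt.
\]
Here $\mu$ and the correlation measure $\Gamma=\widehat\mu$ are symmetric, nonnegative, tempered measures. The filtration is the usual augmentation of the one generated by $\Xi$.

The functions $h\in L^2(\mu)$ with $h(-\eta)=\overline{h(\eta)}$ form a real Hilbert space, whose complexification is $L^2(\mu)$. An orthonormal basis $(h_j)$ of the former is therefore also one of the latter. The Cameron--Martin space $\caH_\Xi$ consists of the distributions $\widehat{h\mu}$ for such $h$, with norm $\|h\|_{L^2(\mu)}$ and orthonormal basis $\psi_j=\widehat{h_j\mu}$. The noise is the cylindrical Wiener process $\Xi(t)=\sum_j\beta_j(t)\psi_j$, with independent standard Brownian motions $\beta_j$; see \cite{PZ,DQ}.

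Let $\Phi$ be a predictable, square integrable process of Hilbert--Schmidt operators from $\caH_\Xi$ to a separable Hilbert space. Then $\int_0^t\Phi\,d\Xi$ is a continuous martingale, bounded operators commute with the integral, and
\begin{equation}\label{ito}
\E\Big\|\int_0^t\Phi(s)\,d\Xi(s)\Big\|^2=\E\int_0^t\|\Phi(s)\|_{\HS}^2\,ds,\qquad \|\Phi\|_{\HS}^2=\sum_j\|\Phi\psi_j\|^2.
\end{equation}
Stopping the integral at a stopping time $\tau$ amounts to multiplying $\Phi(s)$ by $1_{\{s\le\tau\}}$. For these facts see \cite[Ch.~4]{DPZ}.

\section{Symbolic calculus and first order hyperbolic systems}\label{sec:sg}
A smooth function $a$ on $\R^{2d}$ belongs to $S^{r,\rho}$ if, for all $\alpha,\beta$,
\[
|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|\le C_{\alpha\beta}\jp{x}^{r-|\alpha|}\jp{\xi}^{\rho-|\beta|}.
\]
We set $\Op(a)f(x)=(2\pi)^{-d}\int e^{\ii x\cdot\xi}a(x,\xi)\widehat f(\xi)\,d\xi$. For $a\in S^{r,\rho}$ and $a'\in S^{r',\rho'}$ we use three standard facts \cite{Co,NR}:
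\begin{itemize}
\item[-] $\Op(a)\Op(a')-\Op(aa')$ has its symbol in $S^{r+r'-1,\rho+\rho'-1}$;
\item[-] $\Op(a)^*-\Op(\bar a)$ has its symbol in $S^{r-1,\rho-1}$;
\item[-] $\Op(a)$ is bounded from $H^{z',\zeta'}$ to $H^{z'-r,\zeta'-\rho}$, for all $z',\zeta'$.
\end{itemize}
In each case the resulting symbol or operator depends continuously on the given symbols. Consequently, the elements of $\Psi^r$ map $X^{r'}$ to $X^{r'-r}$, and
\begin{equation}\label{calc}
\Psi^r\Psi^{r'}\subset\Psi^{r+r'},\qquad [P_j,\Psi^r]\subset\Psi^r.
\end{equation}

\begin{lemma}\label{lem:sys}
Let $A=\Op(\kappa)+B$, where $\kappa$ is a real diagonal matrix with entries in $C^\infty([0,T],S^{1,1})$ and $B$ is a matrix with entries in $\Psi^0$. There are operators $S(t,s)$, $s,t\in[0,T]$, uniformly bounded and strongly continuous in $(t,s)$ on every $X^r$, with $S(s,s)=I$ and $S(t,s)S(s,s')=S(t,s')$, such that the following holds. For $W_s\in X^r$ and $G\in C([0,T],X^r)$, the function
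\[
W(t)=S(t,s)W_s+\ii\int_s^tS(t,t')G(t')\,dt'
\]
lies in $C([0,T],X^r)\cap C^1([0,T],X^{r-1})$ and solves $(D_t-A)W=G$, $W(s)=W_s$. There is no other solution in $\bigcup_{r'}C^1([0,T],X^{r'})$.
\end{lemma}

\begin{proof}
For $0\le\varepsilon\le1$ let $\kappa_\varepsilon=\kappa/(1+\varepsilon\jp{x}\jp{\xi})$ and $A_\varepsilon=\Op(\kappa_\varepsilon)+B$. The symbols $(1+\varepsilon\jp{x}\jp{\xi})^{-1}$ are bounded in $S^{0,0}$. Hence $\kappa_\varepsilon$ is bounded in $S^{1,1}$, and $\kappa-\kappa_\varepsilon=\varepsilon\jp{x}\jp{\xi}\kappa_\varepsilon$ is $O(\varepsilon)$ in $S^{2,2}$.

Let $J=\jp{D}^{\zeta-k+r}\jp{x}^{z+r}$, an isometry of $X^r$ onto $L^2$. Both $JA_\varepsilon J^{-1}$ and its adjoint equal $\Op(\kappa_\varepsilon)$ up to operators uniformly bounded on $L^2$. Therefore
\begin{equation}\label{energy}
|\operatorname{Im}(A_\varepsilon V,V)_{X^r}|\le C_r\|V\|_r^2,\qquad V\in X^{r+1}.
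\end{equation}
For $\varepsilon=0$, this and Gronwall's lemma give uniqueness.

For $\varepsilon>0$ the operator $A_\varepsilon$ has entries in $\Psi^0$, so $D_tW=A_\varepsilon W$ is an ordinary differential equation in each $X^r$. By \eqref{energy} its propagator $S_\varepsilon(t,s)$ has norm at most $e^{C_rT}$. It follows that
\[
S_\varepsilon(t,s)-S_\delta(t,s)=\ii\int_s^tS_\varepsilon(t,t')(A_\varepsilon-A_\delta)(t')S_\delta(t',s)\,dt'
\]
is $O(\varepsilon+\delta)$ from $X^{r+2}$ to $X^r$. By density, $S_\varepsilon(t,s)$ converges strongly on $X^r$ as $\varepsilon\to0$, uniformly in $(t,s)$. The limit $S$ inherits the bound, the continuity and the composition law. It also satisfies $S(t,s)V=V+\ii\int_s^tA(t')S(t',s)V\,dt'$, from which the equation for $W$ follows by differentiation.
\end{proof}

\section{Function-valued solutions of the semilinear problem.}\label{sec:main}

\subsection{Reduction to a system and construction of the solution operator.}\label{subs:red}
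A \emph{word} is a finite sequence of the letters $P_1,\dots,P_n$ in which $P_j$ occurs at most $l_j$ times. It acts as the product of its letters, and the empty word acts as $I$. Its length $|w|$ is at most $m$. Let $\caM_q$ be the set of sums $\sum_{|w|\le q}C_ww$ with $C_w\in\Psi^0$. We write $\Psi^r\caM_q$ when the coefficients are taken in $\Psi^r$ instead.

Put $P=P_n^{l_n}\cdots P_1^{l_1}$, and let $w_q$ consist of the $q$ rightmost letters of $P$. Expanding a word $w$ of length $q$, and inverting the resulting triangular relations for $w_0,\dots,w_q$, we find
\begin{equation}\label{tri}
w\in D_t^q+\sum_{j<q}\Psi^{q-j}D_t^j,\qquad D_t^q\in w_q+\sum_{j<q}\Psi^{q-j}w_j.
\end{equation}

\begin{lemma}\label{lem:words}
\begin{itemize}
\item[(a)] $\caM_q\subset\Psi^{-1}\caM_{q+1}$ for $0\le q<k$. In particular, $I\in\Psi^{-k}\caM_k$.
\item[(b)] $L-w\in\caM_{m-1}$ for every word $w$ of length $m$.
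\end{itemize}
\end{lemma}

\begin{proof}
Let $j\ne p$. By \eqref{sep}, $F=\Op(1/(\theta_p-\theta_j))$ belongs to $\Psi^{-1}$. Since $P_j-P_p=\Op(\theta_p-\theta_j)$, we have
\begin{equation}\label{key}
I=FP_j-FP_p+F',\qquad F,F'\in\Psi^{-1}.
\end{equation}

(a) A word $w$ with $|w|<m-l$ omits more than $l$ of the $m$ letters of $P$, and these cannot all be equal. So $P_jw$ and $P_pw$ are words for some $j\ne p$. Now multiply \eqref{key} by $w$ on the right.

(b) By \eqref{calc}, moving an element of $\Psi^0$ to the left of a letter produces one extra term, with that letter deleted and a coefficient in $\Psi^0$. Hence:
\begin{itemize}
\item[$(*)$] inserting elements of $\Psi^0$ anywhere in a word of length at most $q$ gives an element of $\caM_q$.
\end{itemize}
Multiplying \eqref{key} on the left by $[P_j,P_p]=[P_j,P_p-P_j]\in\Psi^1$, we get
\begin{equation}\label{inv}
[P_j,P_p]\in\Psi^0P_j+\Psi^0P_p+\Psi^0.
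\end{equation}
By $(*)$, exchanging two adjacent letters therefore changes a word of length $m$ by an element of $\caM_{m-1}$. So it suffices to treat $w=P$.

Under (H2), we have $L_n\cdots L_1-P\in\caM_{m-1}$ by $(*)$, and $R_qD_t^q\in\caM_{m-1}$ by \eqref{tri}. Under (H1), we use that $L$ and $P$ have the same principal symbol. By \eqref{tri} this gives $L-P\in\sum_{q<m}\Psi^{m-1-q}\caM_q$, which lies in $\caM_{m-1}$ by (a), since $k=m-1$.
\end{proof}

Let $\caW$ be the finite set of words of length less than $m$, and write $W[u]=(wu)_{w\in\caW}$. Since $k<m$, Lemma \ref{lem:words} provides a row $Q$ with entries in $\Psi^{-k}$ and a row $N$ with entries in $\Psi^0$ such that, for every $u$,
\begin{equation}\label{QN}
u=QW[u],\qquad Lu=Pu+NW[u].
\end{equation}
Let $b$ be the constant column with $b_w=1$ if $|w|=m-1$, and $b_w=0$ otherwise. By \eqref{tri}, Cauchy data $D_t^ju(s)=u_j\in X^{r+m-1-j}$ determine the value $W[u](s)$. We call this vector $W_s$; it lies in $X^r$.

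\begin{proposition}\label{prop:det}
Let $r\in\R$, $s\in[0,T]$, $u_j\in X^{r+m-1-j}$ and $g\in C([0,T],X^r)$. The problem $Lu=g$, $D_t^ju(s)=u_j$ for $0\le j<m$, has exactly one solution in $\bigcup_{r'}C^m([0,T],X^{r'})$. It is given by $u=QW[u]$ and
\begin{equation}\label{duh}
W[u](t)=S(t,s)W_s+\ii\int_s^tS(t,t')\,b\,g(t')\,dt',
\end{equation}
for a family $S$ as in Lemma \ref{lem:sys}, independent of the data.
\end{proposition}

\begin{proof}
For each $w\in\caW$ choose a letter $P_j$ such that $P_jw$ is a word. If $|w|<m-1$, then $P_j(wu)$ is another component of $W[u]$. If $|w|=m-1$, then $P_jw\in L+\caM_{m-1}$ by Lemma \ref{lem:words}(b). So there is a matrix $A$ as in Lemma \ref{lem:sys} such that, for every $u$,
\begin{equation}\label{system}
(D_t-A)W[u]=b\,Lu.
\end{equation}
This proves \eqref{duh} and uniqueness.

For existence, let $W$ be the right-hand side of \eqref{duh}. Solve $Pu=g-NW$ with the given Cauchy data. By \eqref{tri}, this means solving $m$ scalar first order problems in succession, for $w_{m-1}u,\dots,w_0u$. Lemma \ref{lem:sys} does so, and the equations show that $u\in C^m([0,T],X^{r-m})$. Put $V=W[u]-W$. Then $Lu=g+NV$ by \eqref{QN}, so \eqref{system} gives
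\[
(D_t-A-bN)V=0,\qquad V(s)=0.
\]
Lemma \ref{lem:sys} applies also to $A+bN$. Hence $V=0$ and $Lu=g$.
\end{proof}

The terms in \eqref{mild} are therefore
\begin{equation}\label{E}
v_0(t)=Q(t)S(t,0)W_0,\qquad E(t,s)=\ii\,Q(t)S(t,s)\,b\colon X^r\to X^{r+k}.
\end{equation}
By uniqueness, they coincide with the term $v_0$ and the operator with kernel $\Lambda(t,s)$ of \cite{ACS}, for the small times for which those are constructed.

\begin{example}
For $L=P_2P_1^2$ we have $k=1$ and $\caW=\{I,P_1,P_2,P_1^2,P_1P_2,P_2P_1\}$. The formula $u=QW[u]$ is just \eqref{key} applied to $u$.
\end{example}

\subsection{Admissible spectral measures.}\label{subs:HS}
For $f\in\caS$ and $\psi\in\caH_\Xi$ put $M_f\psi=f\psi$ and $f_z=\jp{\cdot}^zf$. Let
\[
\varrho(\xi)=\int_{\R^d}\jp{\xi+\eta}^{2(\zeta-k)}\,\mu(d\eta)\in[0,\infty].
\]

\begin{lemma}\label{lem:HS}
For every $f\in\caS$,
\begin{equation}\label{HS}
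\sum_j\|f\psi_j\|_0^2=(2\pi)^{-d}\int_{\R^d}\varrho(\xi)\,|\widehat{f_z}(\xi)|^2\,d\xi.
\end{equation}
Hence, under \eqref{mu}, the map $f\mapsto M_f$ extends continuously from $H^{z,\zeta}$ to the Hilbert--Schmidt operators $\caH_\Xi\to X^0$, with $\|M_f\|_{\HS}^2\le\nu\|f\|_{z,\zeta}^2$.
\end{lemma}

\begin{proof}
We have $\widehat{f_z\psi_j}(\xi)=\int\widehat{f_z}(\xi+\eta)h_j(\eta)\,\mu(d\eta)$. Parseval's identity in $L^2(\mu)$ gives
\[
\sum_j|\widehat{f_z\psi_j}(\xi)|^2=\int|\widehat{f_z}(\xi+\eta)|^2\,\mu(d\eta).
\]
Multiply by $(2\pi)^{-d}\jp{\xi}^{2(\zeta-k)}$, integrate in $\xi$, and use Tonelli's theorem and the symmetry of $\mu$. This is \eqref{HS}. Condition \eqref{mu} says that $\varrho(\xi)\le\nu\jp{\xi}^{2\zeta}$.
\end{proof}

As usual, the product $\sigma\,d\Xi$ in \eqref{mild} means $M_\sigma\,d\Xi$. For smooth $f\in H^{z,\zeta}$, approximation by cut-offs of $f$ shows that $M_f\psi$ is the ordinary product $f\psi$.

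\subsection{Existence and uniqueness for equations of arbitrary order.}\label{subs:main}

\begin{definition}
For $K\subset Y$, we write $g\in\Lip(K)$ if $(t,v)\mapsto g(t,v)=g(t,\cdot,v)$ is a measurable map $[0,T]\times K\to H^{z,\zeta}$ and, for some $C$ and all $t\in[0,T]$, $v,v'\in K$,
\[
\|g(t,v)\|_{z,\zeta}\le C(1+\|v\|_Y),\qquad\|g(t,v)-g(t,v')\|_{z,\zeta}\le C\|v-v'\|_Y.
\]
\end{definition}

Thus $\Lip(Y)$ is the class $\Lip(z,\zeta,m-l,0)$ of \cite{ACS}, and $\Lip(U)$ is its local version. By a \emph{solution up to a stopping time} $\tau\le T$ we mean a continuous adapted $Y$-valued process which satisfies \eqref{mild} on $\{t\le\tau\}$, with the integrands set to zero for $s>\tau$.

\begin{theorem}\label{thm:main}
Let $L$ be hyperbolic with constant multiplicities and satisfy \textup{(H1)} or \textup{(H2)}. Let $z,\zeta\in\R$, assume \eqref{mu}, and let
\[
u_j\in X^{m-1-j}=H^{z+m-1-j,\zeta+l-1-j},\qquad 0\le j\le m-1.
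\]
\begin{itemize}
\item[(i)] If $\gamma,\sigma\in\Lip(Y)$, then \eqref{cp} has a unique predictable mild solution
\[
u\in L^2([0,T]\times\Omega,H^{z+m-l,\zeta}).
\]
It has a version with continuous paths in $Y$, and $\E\sup_{t\le T}\|u(t)\|_Y^2<\infty$.
\item[(ii)] Let $\gamma,\sigma\in\Lip(K)$, where $K\subset Y$ is closed and convex and $u_0\in K$. There is a continuous adapted process $u$ which is a solution up to
\[
\tau=T\wedge\inf\{t:u(t)\notin K\}.
\]
Every solution up to a stopping time $\tau'$ which stays in $K$ on $[0,\tau']$ coincides there with $u$. If $u_0$ is interior to $K$ in $Y$, then $\tau>0$ almost surely.
\end{itemize}
\end{theorem}

\begin{proof}
(i) For predictable $u\in L^2([0,T]\times\Omega,Y)$ set
\[
Z_u(t)=W_0+\ii\int_0^tS(0,s)\,b\,\gamma(s,u(s))\,ds+\ii\int_0^tS(0,s)\,b\,M_{\sigma(s,u(s))}\,d\Xi(s).
\]
By Lemma \ref{lem:HS}, \eqref{ito} and Doob's inequality, $Z_u$ is a continuous adapted process in $X^0$ with $\E\sup_t\|Z_u(t)\|_0^2<\infty$. By \eqref{E}, the right-hand side of \eqref{mild} is
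\[
\caT u(t)=Q(t)S(t,0)Z_u(t).
\]
The operators $Q(t)S(t,0)\colon X^0\to Y$ are uniformly bounded and strongly continuous. So $\caT u$ is continuous and adapted in $Y$, with $\E\sup_t\|\caT u(t)\|_Y^2<\infty$. The Cauchy--Schwarz inequality, \eqref{ito}, Lemma \ref{lem:HS} and the Lipschitz bounds give
\begin{equation}\label{lipT}
\E\|\caT u(t)-\caT v(t)\|_Y^2\le C\,\E\|Z_u(t)-Z_v(t)\|_0^2\le C_1\int_0^t\E\|u(s)-v(s)\|_Y^2\,ds.
\end{equation}
Multiplying by $e^{-2C_1t}$ and integrating, we get
\[
\int_0^Te^{-2C_1t}\,\E\|\caT u(t)-\caT v(t)\|_Y^2\,dt\le\frac12\int_0^Te^{-2C_1t}\,\E\|u(t)-v(t)\|_Y^2\,dt.
\]
Thus $\caT$ is a contraction for an equivalent norm, and it has a unique fixed point.

(ii) The nearest point projection $\pi\colon Y\to K$ is $1$-Lipschitz. So (i) applies to the coefficients $\gamma(t,\pi v)$ and $\sigma(t,\pi v)$. Let $u$ be the continuous solution, and let $Z$ refer to these coefficients. Since $u(0)=u_0\in K$ and $K$ is closed, $\pi u=u$ on $[0,\tau]$. Hence $u$ solves the original problem up to $\tau$. If $u_0$ is interior to $K$, continuity gives $\tau>0$.

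Let $v$ be a solution up to $\tau'$ which stays in $K$. By stopping, we may assume that $v$ is bounded. On $\{t\le\tau'\}$,
\[
u(t)-v(t)=Q(t)S(t,0)(Z_u-Z_v)(t\wedge\tau').
\]
As in \eqref{lipT}, the bounded function $e(t)=\E[1_{\{t\le\tau'\}}\|u(t)-v(t)\|_Y^2]$ satisfies $e(t)\le C_1\int_0^te(s)\,ds$. Hence $e=0$.
\end{proof}

\begin{remark}
Part (ii) covers the local hypothesis of \cite{ACS}. Indeed, $U$ contains a closed ball $K$ of $H^{z+m-1,\zeta+m-1}$ centered at $u_0$. This ball is convex and weakly compact, hence closed in $Y$. However, it may have empty interior in $Y$. When $\zeta>d/2$ and $z+k\ge0$, the space $Y$ is an algebra. Then the powers $u^q$, $q=2,3,\dots$, belong to $\Lip(K)$ for every ball $K$ of $Y$, and (ii) gives a solution up to a positive time.
\end{remark}

\subsection{The case of involutive roots.}
Suppose that \eqref{levi} holds, and replace \eqref{sep} by the weaker condition \eqref{inv}, which defines \emph{involutive} roots. The proof of Lemma \ref{lem:words}(b) under (H2) used the separation only through \eqref{inv}. Part (a) is trivial if we set $k=0$. Therefore Theorem \ref{thm:main} remains true with $k=0$, that is, with $Y=H^{z,\zeta}$ and $u_j\in H^{z+m-1-j,\zeta+m-1-j}$. For $\zeta=0$, condition \eqref{mu} then says that $\mu$ is finite. With the same two corrections, this is the result announced in \cite[Theorem 4.19]{ACS}. Linear equations with involutive roots are treated by Fourier integral operators in \cite{AAC}.

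\subsection{Necessity of the two corrections.}\label{subs:nec}
We return to the hypotheses of Subsection \ref{subs:eq}. Two steps in \cite{ACS} account for the difference between the statements. In the proof of Lemma 4.12 there, an operator applied to the product $\sigma\psi$ is treated as if it acted on $\sigma$ alone. In the fixed point argument, the Lipschitz bounds are applied to arbitrary $Y$-valued processes, although they are assumed only on $U$. We show that neither step can be repaired.

\begin{proposition}\label{prop:nec}
Take $\gamma=0$ and zero Cauchy data. Suppose that, for every real $f\in C^\infty\cap H^{z,\zeta}$, problem \eqref{cp} with $\sigma(t,x,u)=f(x)$ has a mild solution in $L^2([0,T_0]\times\Omega,Y)$ for some $T_0>0$. Then \eqref{mu} holds.
\end{proposition}

\begin{proof}
\emph{Step 1.} We claim that, for all small $\delta>0$, all $s\in[0,T-\delta]$ and all $g\in\caS'$,
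\begin{equation}\label{lower}
\|g\|_0^2\le C_\delta\int_s^{s+\delta}\|E(t,s)g\|_Y^2\,dt,
\end{equation}
where the norms may be infinite. Let $g\in X^r$, $r\le0$. By Proposition \ref{prop:det}, $u=-\ii E(\cdot,s)g$ solves $Lu=0$ with data $(0,\dots,0,g)$ at time $s$, and $W[u]=S(\cdot,s)bg$.

Choose $p$ with $l_p=l$. Let $S_p$ be the propagator of $P_p$, and let $w$ be the word of length $k$ obtained from $P$ by deleting $P_p^l$. The function $y(t)=S_p(s,t)(wu)(t)$ satisfies $D_t^qy=S_p(s,t)P_p^qwu$. So $D_t^qy(s)=0$ for $q<l-1$ and $D_t^{l-1}y(s)=g$. Moreover, $\|D_t^ly\|_r\le C_r\|g\|_r$ by Lemma \ref{lem:words}(b).

Fix $\chi\in C_0^\infty(0,1)$ with $\int\chi(t)(\ii t)^{l-1}dt=(l-1)!$, and put
\[
G_\delta g=\delta^{-l}\int\chi\Big(\frac{t-s}{\delta}\Big)y(t)\,dt.
\]
By Taylor's formula, $G_\delta=I+O(\delta)$ in operator norm on each $X^r$, uniformly in $s$. On the other hand, $P_j\in P_p+\Psi^1$ and \eqref{calc} give $w=\sum_{q\le k}P_p^qB_q$ with $B_q\in\Psi^{k-q}$. Thus $y=\sum_qD_t^q(S_p(s,t)B_qu)$, and integration by parts yields
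\[
\|G_\delta g\|_0^2\le C_\delta\int_s^{s+\delta}\|u(t)\|_Y^2\,dt.
\]
If the last integral is finite, it stays finite for a smaller $\delta'$ such that $G_{\delta'}$ is invertible on both $X^r$ and $X^0$. Hence $g\in X^0$. Then \eqref{lower} follows for every $\delta$ such that $\|G_\delta-I\|\le1/2$ on $X^0$.

\emph{Step 2.} By \eqref{ito}, the hypothesis means that
\[
\int_0^{T_0}\!\!\int_0^t\sum_j\|E(t,s)(f\psi_j)\|_Y^2\,ds\,dt<\infty.
\]
Apply \eqref{lower} to $g=f\psi_j$ with $\delta<T_0$, sum over $j$, and integrate over $0<s<T_0-\delta$. We find that
\[
\mathfrak p(f)=\Big(\sum_j\|f\psi_j\|_0^2\Big)^{1/2}
\]
is finite for all real, and hence all complex, $f$ in the Fr\'echet space $C^\infty\cap H^{z,\zeta}$. The seminorm $\mathfrak p$ is lower semicontinuous, because $\|f\psi_j\|_0$ is a supremum of continuous seminorms $|\langle\psi_j,f\phi\rangle|$ with $\phi\in C_0^\infty$. By the uniform boundedness principle it is continuous. In particular, $\mathfrak p(f)\le C\|f\|_{z,\zeta}$ for all $f$ vanishing on a certain ball.

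Apply this to $f(x)=\jp{x}^{-z}\phi(x-a)$, with $\phi\in C_0^\infty$ and $|a|$ large. By \eqref{HS},
\[
\int\varrho(\xi)|\widehat\phi(\xi)|^2\,d\xi\le C^2\int\jp{\xi}^{2\zeta}|\widehat\phi(\xi)|^2\,d\xi.
\]
Take $\phi(x)=\varepsilon^{d/2}\phi_0(\varepsilon x)e^{\ii x\cdot\xi_0}$ with $\phi_0\ne0$, and let $\varepsilon\to0$. Fatou's lemma gives $\varrho(\xi_0)\le C^2\jp{\xi_0}^{2\zeta}$ for every $\xi_0$, which is \eqref{mu}.
\end{proof}

\begin{example}\label{ex:white}
For space-time white noise, $\mu$ is a multiple of Lebesgue measure and $\varrho$ is constant, possibly infinite. Condition \eqref{mu0} reads $k>d/2$, whereas \eqref{mu} reads $0\le\zeta<k-d/2$. Take
\[
d=1,\qquad L=D_t^2(D_t-\jp{x}\jp{D}),\qquad\zeta=1,\qquad\gamma=0,\qquad\sigma=e^{-x^2},
\]
with zero data. Here $k=1$, and all the hypotheses of \cite[Theorem 4.14]{ACS} hold. But $\varrho\equiv\infty$, so \eqref{HS} and \eqref{lower} exclude a solution in $L^2([0,T_0]\times\Omega,Y)$ for every $T_0>0$. The link between the Sobolev regularity of the solution and the spectral measure is familiar for constant coefficients; compare \cite{DS}.
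\end{example}

\begin{example}\label{ex:blow}
Let $d=1$, $z=0$ and $L=D_t^2$, so that $k=0$ and $E(t,s)=-(t-s)I$. Let $\mu=\delta_0$. Then $\Xi$ is a single Brownian motion $\beta$, and \eqref{mu} holds for every $\zeta$. Take zero data, $\gamma=-u^2$ and $\sigma=-f(x)$ with $f$ real. Let $U$ be the open unit ball of $H^{1,1}$. Since $H^1(\R)$ is an algebra embedded in $L^\infty$, we have $\gamma\in\Lip(U)$ both for $\zeta=0$ and for $\zeta=1$. Equation \eqref{mild} becomes
\[
u(t,x)=\int_0^t(t-s)u(s,x)^2\,ds+f(x)\int_0^t(t-s)\,d\beta(s).
\]
Suppose that a path $u\in L^2((0,a)\times\R)$ satisfies this equation. It is real, by Gronwall's lemma applied to $\operatorname{Im}u(\cdot,x)$. Following the test function method \cite{MP}, let $\phi(t)=(a-t)^4$, multiply by $\phi''$ and integrate over $(0,a)$. With $I_a=\int_0^a\phi\,d\beta$ we obtain, for almost every $x$,
\begin{equation}\label{test}
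f(x)I_a=\int_0^a(\phi''u-\phi u^2)\,dt\le\int_0^a\frac{(\phi'')^2}{4\phi}\,dt=36a.
\end{equation}
The variable $I_a$ is a nondegenerate Gaussian. This has two consequences.
\begin{enumerate}
\item Let $\zeta=1$ and $f=e^{-x^2}$. For every $a>0$, \eqref{test} fails with positive probability. So there is no solution on any deterministic interval $[0,T_0]$, although $\gamma$ and $\sigma$ are Lipschitz on every ball of $Y=H^1$.
\item Let $\zeta=0$ and $f=\operatorname{sgn}(x)|x|^{-1/4}e^{-x^2}\in L^2$. As $f$ is essentially unbounded above and below, \eqref{test} forces $I_a=0$, an event of probability zero. Letting $a$ run through the positive rationals, we see that a solution up to $\tau$ exists only if $\tau=0$ almost surely. So the interior point condition in Theorem \ref{thm:main}(ii) cannot be dropped.
\end{enumerate}
\end{example}

\end{document}
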